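\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cut{\mathop{\rm cut}}

\title{Totally Unimodular Congestion Games with Integer Strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study symmetric congestion games in which each of $N$ players selects an integer vector in a polytope with a totally unimodular (TU) constraint matrix, and pays a delay for every unit that she places on a resource. For binary strategies, Del Pia, Ferris and Michini showed how to find a pure Nash equilibrium in strongly polynomial time. We remove the restriction to binary strategies.

The resulting games need not have a potential function. We prove that they nevertheless have a pure Nash equilibrium for all nondecreasing delay functions. We then determine, for every $N$, which delay functions allow an efficient algorithm. If the delays satisfy a condition that we call \emph{$N$-convexity}, an equilibrium can be found in time polynomial in the size of the constraint system and in $\log N$. Any single function that violates the condition, together with its multiples and the nondecreasing affine functions, makes the problem PLS-hard. All nondecreasing weakly convex functions are $N$-convex, and for binary strategies the condition is just monotonicity.

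The existence theorem extends to single-commodity network games whose demands differ by at most one. It fails for demands that differ by two, for non-monotone delays, and for matrices with subdeterminants at most two.
\end{abstract}

\section{Introduction}

A finite game need not have a pure Nash equilibrium, and finding one can be intractable even when its existence is guaranteed. Congestion games are a standard setting for both questions. Each player selects a set of resources, and pays on each of them a delay that depends on the number of its users. Rosenthal~\cite{Ros73} proved that these games have a \emph{potential function}, which decreases whenever a player lowers her own cost, so an equilibrium always exists. Fabrikant et al.~\cite{FPT04} showed that computing one is complete for the class PLS of polynomial local search problems~\cite{JPY88}.

Efficient algorithms are known for structured strategy sets, such as the paths between a common origin and destination~\cite{FPT04} and the bases of matroids~\cite{ARV08}. Del Pia, Ferris and Michini~\cite{DFM17} introduced \emph{totally unimodular (TU) congestion games}, whose strategies are the binary solutions of a TU system. Their main theorem gives a strongly polynomial algorithm for the symmetric case. It minimizes Rosenthal's potential over the aggregated strategies, and then splits the optimum among the players. Kleer and Sch\"afer~\cite{KS21} extended this method to games whose aggregated polytope is box-totally dual integral (box-TDI) and has the integer decomposition property. In all of these results a player uses each resource at most once.

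\paragraph{Integer strategies.}
A carrier that routes a fleet of trucks, or a firm that assigns workers to shifts, may place several units on the same resource. This leads to \emph{integer-splittable} congestion games, also proposed by Rosenthal~\cite{Ros73b}. Here the potential argument breaks down. An equilibrium may fail to exist~\cite{Ros73b}, and deciding whether there is one is NP-hard~\cite{DS08}.

The known positive results restrict the delays to be linear, or the strategy sets to be of a special kind. Meyers~\cite{Mey06} proved existence for linear delays. Tran-Thanh et al.~\cite{Tra11} proved it for parallel links with convex nondecreasing delays. Harks, Klimm and Peis~\cite{HKP18} extended the latter result to polymatroids, under a convexity-type assumption and with a pseudo-polynomial algorithm. Recently, Harks~\cite{Har26} gave a polynomial algorithm for polymatroids with affine delays. These results allow asymmetric players. For symmetric games, Iimura and Watanabe~\cite{IW15} proved existence under concavity conditions when the strategy set is an interval of integers. We are not aware of an earlier existence theorem for nonlinear delays that covers even two identical players in a general network.

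\paragraph{Our results.}
Consider a symmetric TU congestion game with $N$ players, $n$ resources and $m$ constraints, in which a player can place up to $u$ units on each resource. The games of~\cite{DFM17} are those with $u=1$.

Our first result, Theorem~\ref{t:exist}, is that a pure Nash equilibrium exists for all nondecreasing delays. No convexity is needed. We replace the potential by a function $\Psi$ of the total loads, which adds up the marginal costs that arise when the players put units on a resource in turn. If the players share every resource as evenly as possible, then a deviation changes the cost of the deviating player by at least as much as it changes $\Psi$. Total unimodularity guarantees that a minimizer of $\Psi$ can be shared in this way.

Next we settle the complexity of finding an equilibrium. We call a delay function \emph{$N$-convex} if its term in $\Psi$ is convex. For such delays, Theorem~\ref{t:alg} finds an equilibrium with $\mathrm{poly}(n,m)\cdot\log(2Nu)$ arithmetic operations. For $u=1$ this covers all nondecreasing delays, and replaces the polynomial dependence on $N$ in~\cite{DFM17} by a logarithmic one, which is optimal. Theorem~\ref{t:hard} is the converse: for every $N$ and $u$, every function that is not $N$-convex leads to a PLS-hard problem.

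Finally, we extend the approach to polymatroids, to box-TDI polytopes, and to networks with almost equal demands. Small examples show that none of the hypotheses of Theorem~\ref{t:exist} can be dropped.

We keep the two-phase scheme of~\cite{DFM17}. The function $\Psi$ is a discrete counterpart of the convex program that Cominetti, Correa and Stier-Moses~\cite{CCS09} use for symmetric games with continuously splittable flow. Balanced decompositions and proximity scaling are known tools, which we credit and prove in the form that we need.

\section{Preliminaries}

\paragraph{Congestion games.}
There are $N$ players and $n$ resources. Player $i$ has a nonempty \emph{strategy set} $X^i\subseteq\{0,\dots,u\}^n$, where $u$ is a positive integer. A \emph{state} is a tuple $x=(x^1,\dots,x^N)$ with $x^i\in X^i$, and its \emph{load vector} is $t(x)=x^1+\dots+x^N$. Let $T=Nu$. Resource $j$ has a \emph{delay function} $d_j:\{1,\dots,T\}\to\Q$, and the cost of player $i$ is
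\[
f^i(x)=\sum_{j=1}^n x^i_j\,d_j(t_j(x)).
\]
We set $d_j(0)=d_j(1)$, which affects no cost. Delays may be negative, and they are monotone only where we say so. A state is a \emph{pure Nash equilibrium} if no player can lower her cost by changing her own strategy. The game is \emph{symmetric} if $X^1=\dots=X^N$. We call a state \emph{balanced} if $|x^i_j-x^k_j|\le1$ for all players $i,k$ and all resources $j$. In that case every $x^i_j$ equals $\lfloor t_j(x)/N\rfloor$ or $\lceil t_j(x)/N\rceil$.

\paragraph{Totally unimodular congestion games.}
A matrix is TU if all its square submatrices have determinant $0$ or $\pm1$. In a \emph{symmetric TU congestion game} the common strategy set is $P\cap\Z^n$, where
\[
P=\{x\in[0,u]^n: Ax\ge b\},
\]
$A$ is an $m\times n$ TU matrix, and $b\in\Z^m$.

We use the following facts from~\cite[Chapter~19]{Sch86}. A matrix with entries in $\{0,\pm1\}$ and at most one $+1$ and one $-1$ in each row is TU. Total unimodularity is preserved by repeating or negating rows or columns, and by appending unit rows or columns. A polytope with a TU matrix and an integral right-hand side has integral vertices. Moreover, Tardos's algorithm~\cite{Tar86} finds an optimal vertex of such a polytope with a number of arithmetic operations that is polynomial in the dimensions of the matrix.

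\paragraph{Marginal costs.}
Let $d$ be a delay function and let $\Delta(t)=d(t)-d(t-1)$. If a player adds her $s$-th unit to a resource and thereby raises its load to $t$, her cost increases by
\begin{equation}\label{e:marg}
c(s,t)=s\,d(t)-(s-1)\,d(t-1)=d(t)+(s-1)\Delta(t).
\end{equation}
When the players add units in turn, the $t$-th unit on the resource is the $\lceil t/N\rceil$-th unit of its owner. Accordingly, with subscripts indicating the resource, we define
\[
\mu(t)=c(\lceil t/N\rceil,t),\qquad \Psi(z)=\sum_{j=1}^n\sum_{t=1}^{z_j}\mu_j(t).
\]
For $u=1$ the function $\Psi$ is Rosenthal's potential. For $N=1$ it is the \emph{social delay} $\sum_j z_jd_j(z_j)$.

We say that $d$ is \emph{$N$-convex} if $\mu$ is nondecreasing on $\{1,\dots,T\}$. Since $\lceil (t+1)/N\rceil=\lfloor t/N\rfloor+1$, this means that
\begin{equation}\label{e:Nconvex}
\big(\lfloor t/N\rfloor+1\big)\,\Delta(t+1)\ \ge\ \big(\lceil t/N\rceil-1\big)\,\Delta(t)\qquad\text{for }1\le t<T.
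\end{equation}
As in~\cite{DFM17}, $d$ is \emph{weakly convex} if $t\,d(t)$ is convex on $\{1,\dots,T\}$, that is, if $(t+1)\Delta(t+1)\ge(t-1)\Delta(t)$ for $1<t<T$. This holds for all convex nondecreasing functions, and also for some concave ones, such as $-1/t$.

\begin{proposition}\label{p:convex}
(i) Every $N$-convex function is nondecreasing.
(ii) Every nondecreasing weakly convex function is $N$-convex.
(iii) If $u=1$, every nondecreasing function is $N$-convex.
\end{proposition}

\begin{proof}
Write \eqref{e:Nconvex} as $\alpha\Delta(t+1)\ge\beta\Delta(t)$, where $\alpha\ge1$ and $\beta\ge0$. Part (i) follows by induction from $\Delta(1)=0$. Part (iii) holds because $\beta=0$ for $t\le N$.

For (ii) it suffices to show that $\beta/\alpha\le(t-1)/(t+1)$. If $N$ divides $t$, then $\beta=\alpha-2$ and $\alpha\le t+1$. Otherwise $N\ge2$, $\beta=\alpha-1$, and $\alpha=\lceil t/N\rceil\le(t+1)/2$. In both cases $1-\beta/\alpha\ge2/(t+1)$.
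\end{proof}

\section{Symmetric TU congestion games}

\paragraph{Existence of Nash equilibria.}
We start with a sufficient condition for a state to be an equilibrium. It makes no assumption on the strategy sets.

\begin{proposition}\label{p:key}
Suppose that the delays are nondecreasing. If $x$ is a balanced state and $t(x)$ minimizes $\Psi$ among the load vectors of all states, then $x$ is a pure Nash equilibrium.
\end{proposition}

\begin{proof}
Let $z=t(x)$, and let $\bar x$ arise from $x$ when player $i$ switches from $x^i$ to $x^i+h$. We prove, resource by resource, that
\begin{equation}\label{e:key}
f^i(\bar x)-f^i(x)\ \ge\ \Psi(z+h)-\Psi(z).
\end{equation}
The right-hand side is nonnegative because $z+h=t(\bar x)$, so this implies the statement.

Fix $j$ and let $s=x^i_j$. Since $x$ is balanced, $\lfloor z_j/N\rfloor\le s\le\lceil z_j/N\rceil$. Since $d_j$ is nondecreasing, \eqref{e:marg} shows that $c_j$ is nondecreasing in its first argument.

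Suppose that $h_j>0$. For $k\ge1$ we have $z_j+k\le N\lfloor z_j/N\rfloor+N-1+k\le N(s+k)$, and so $s+k\ge\lceil(z_j+k)/N\rceil$. Hence the cost of player $i$ on resource $j$ increases by
\[
\sum_{k=1}^{h_j}c_j(s+k,z_j+k)\ \ge\ \sum_{k=1}^{h_j}\mu_j(z_j+k).
\]
Suppose that $h_j<0$. For $k\ge0$ we have $s-k\le\lceil z_j/N\rceil-k\le\lceil(z_j-k)/N\rceil$. Hence her cost on resource $j$ decreases by
\[
\sum_{k=0}^{|h_j|-1}c_j(s-k,z_j-k)\ \le\ \sum_{k=0}^{|h_j|-1}\mu_j(z_j-k).
\]
Summing over the resources gives \eqref{e:key}.
\end{proof}

Balanced decompositions for TU systems go back to de Werra~\cite{deW71} and to Baum and Trotter~\cite{BT78}, and Gijswijt and Regts~\cite{GR12} showed that $n+1$ distinct summands suffice in an integer decomposition. The next proposition combines the two properties. Its proof is in the Appendix.

\begin{proposition}\label{p:dec}
In a symmetric TU congestion game, every $z\in NP\cap\Z^n$ is the load vector of a balanced state with at most $n+1$ distinct strategies. These strategies and their multiplicities can be computed with $\mathrm{poly}(n,m)$ arithmetic operations, including rounding.
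\end{proposition}

\begin{theorem}\label{t:exist}
Every symmetric TU congestion game with nondecreasing delays has a pure Nash equilibrium.
\end{theorem}

\begin{proof}
Let $z$ minimize $\Psi$ over the finite set $NP\cap\Z^n$, which contains the load vector of every state. By Proposition~\ref{p:dec}, $z$ is the load vector of a balanced state. By Proposition~\ref{p:key}, that state is an equilibrium.
\end{proof}

The proof applies equally to real-valued delays. Note that $\Psi$ is not a potential function, since \eqref{e:key} is claimed only at balanced states. We show in Section~\ref{s:asym} that improving moves can cycle.

\paragraph{Computing Nash equilibria.}
Since $N$ and $u$ may be exponentially large, we access the delays through a value oracle, and we describe a state by its distinct strategies and their multiplicities. To minimize $\Psi$ we use the proximity scaling method of Hochbaum and Shanthikumar~\cite{HS90}. A value of $\Psi$ is a sum of up to $nT$ terms, so we need a version of the method that evaluates only the increments $\mu_j$. We prove it in the Appendix.

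\begin{proposition}\label{p:min}
Let $R=\{z\in[0,T]^n:Az\ge b'\}$ be nonempty, where $A$ is an $m\times n$ TU matrix and $b'\in\Z^m$. If all $\mu_j$ are nondecreasing, a minimizer of $\Psi$ over $R\cap\Z^n$ can be found with $O(n^2\log(2T))$ evaluations of the $\mu_j$, by solving $O(\log(2T))$ linear programs. Each program has a TU matrix, $O(n^2)$ bounded variables, and $m$ further constraints.
\end{proposition}

\begin{theorem}\label{t:alg}
In a symmetric TU congestion game with $N$-convex delays, a pure Nash equilibrium with at most $n+1$ distinct strategies can be found with $O(n^2\log(2Nu))$ evaluations of the delays and $\mathrm{poly}(n,m)\cdot\log(2Nu)$ arithmetic operations on numbers of polynomial size.
\end{theorem}

\begin{proof}
In the first phase we apply Proposition~\ref{p:min} to $R=NP$, solving the linear programs with Tardos's algorithm. Each value of $\mu_j$ requires two values of $d_j$. In the second phase we decompose the minimizer by Proposition~\ref{p:dec}. The delays are nondecreasing by Proposition~\ref{p:convex}(i), so Proposition~\ref{p:key} shows that the resulting state is an equilibrium.
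\end{proof}

The factor $\log N$ is necessary already for $u=1$. Let each player choose one of two resources, where $d_2\equiv1$, and $d_1(t)$ equals $0$ for $t\le k$ and $2$ for $t>k$. In every equilibrium exactly $k$ players use the first resource. An evaluation reveals at most one bit about $k\in\{0,\dots,N\}$, so a deterministic algorithm needs $\log_2(N+1)$ evaluations in the worst case.

\paragraph{Socially optimal states.}
The second theorem of~\cite{DFM17}, on states of minimum social delay, extends in the same way.

\begin{corollary}
In a symmetric TU congestion game with nondecreasing weakly convex delays, a state of minimum social delay can be found within the bounds of Theorem~\ref{t:alg}.
\end{corollary}

\begin{proof}
In the one-player game with polytope $NP$, the delays are $1$-convex and $\Psi$ is the social delay. Minimize it by Proposition~\ref{p:min}, and split the optimum among the $N$ players by Proposition~\ref{p:dec}.
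\end{proof}

\subsection{Delays that are not $N$-convex}

We call a search problem \emph{PLS-hard} if, for every problem in PLS, there are polynomial-time maps that turn its instances into instances of the search problem, and any solution of the latter into a local optimum of the former. Sch\"affer and Yannakakis~\cite{SY91} proved PLS-hardness for \emph{local max-cut}: given a graph with positive integer edge weights, find a cut whose weight cannot be increased by moving one node. We need a variant in which two players can share the variables. See the Appendix for a proof.

\begin{proposition}\label{p:bilinear}
Given a function $F(\xi,\eta)=a^\top\xi+{a'}^\top\eta+\xi^\top B\eta$ on $\{0,1\}^V\times\{0,1\}^W$ with integer coefficients, it is PLS-hard to find a point at which no flip of a single variable decreases $F$.
\end{proposition}

\begin{theorem}\label{t:hard}
Fix $N,u\ge1$ and a function $d:\{1,\dots,Nu\}\to\Q$ that is not $N$-convex. It is PLS-hard to find a pure Nash equilibrium in symmetric TU congestion games with these values of $N$ and $u$, even if an equilibrium is known to exist and every delay is either a positive multiple of $d$ or a nondecreasing affine function. If \eqref{e:Nconvex} fails at a multiple of $N$, the problem is also NP-hard.
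\end{theorem}

\begin{proof}
Choose $t_0<Nu$ such that $\gamma=\mu(t_0)-\mu(t_0+1)>0$. We first describe a construction that forces identical players into different roles.

Let $V$ and $W$ be disjoint finite sets. There are \emph{basic} resources, whose usages $\ell_1,\ell_2,\ell_3$, $y_v$ $(v\in V)$ and $y_w$ $(w\in W)$ satisfy
\[
1\ge\ell_1\ge\ell_2\ge\ell_3\ge0,\qquad \ell_1\ge y_v\ge\ell_2,\qquad \ell_3\ge y_w\ge0 .
\]
Their delays are zero unless stated otherwise. The \emph{type} of a strategy is $\ell_1+\ell_2+\ell_3$. Type $0$ has $y=0$. Type $1$ has $y_W=0$ and arbitrary binary $y_V$. Type $2$ has $y_V=1$ and $y_W=0$. Type $3$ has $y_V=1$ and arbitrary binary $y_W$.

The usage of every other resource is fixed by an equation. It equals an integer constant, plus at most one basic usage, minus at most one basic usage. Thus every row of the system has at most one $+1$ and one $-1$ in the basic columns, and each remaining column is a unit vector before the equations are split into inequalities. The system is therefore TU.

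Let $n_0,\dots,n_3$ be nonnegative integers with sum $N$. We add four \emph{type resources}, with usages $1-\ell_1$, $\ell_1-\ell_2$, $\ell_2-\ell_3$ and $\ell_3$. A player of type $k$ uses only the $k$-th of them, $k=0,\dots,3$, and its delay is $K(t-n_k)$. Here $K>2u\sum_j\max_t|d_j(t)|$, where the sum is over all other resources. So $K$ exceeds any change in a player's cost on those resources.

If some type $k$ has more than $n_k$ players, then another type $l$ has fewer than $n_l$. A player who switches from $k$ to $l$ then saves at least $K$ on the type resources. If every type $k$ has exactly $n_k$ players, a change of type costs $K$ on these resources. Hence a state is an equilibrium if and only if every type $k$ has $n_k$ players and nobody can improve within her type.

\smallskip
\emph{Case 1: $t_0=Ns$ for an integer $s$.} Then $1\le s<u$. Given a graph $(V,E)$ with positive edge weights $\omega_e$, let $W=\emptyset$ and $(n_0,\dots,n_3)=(N-1,1,0,0)$. For each edge $e=vv'$ we add two resources with delay $\omega_e d$, and with usages $s+y_v-y_{v'}$ and $s+y_{v'}-y_v$.

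Each player of type $0$ places $s$ units on both resources. For the player of type $1$, choosing $y_v\ne y_{v'}$ rather than $y_v=y_{v'}$ changes her cost on this pair by
\[
\omega_e\big(c(s+1,t_0+1)-c(s,t_0)\big)=\omega_e\big(\mu(t_0+1)-\mu(t_0)\big)=-\gamma\omega_e .
\]
So the equilibria are the states with the prescribed types in which she selects a cut of maximum weight. Finding such a cut is NP-hard, and it also solves local max-cut.

\smallskip
\emph{Case 2: $t_0=Nq+r+1$ with integers $q\ge0$ and $0\le r\le N-2$.} Then $\lceil t_0/N\rceil=\lceil(t_0+1)/N\rceil=q+1\le u$. Given $F$ as in Proposition~\ref{p:bilinear}, let $(n_0,\dots,n_3)=(N-r-2,1,r,1)$. Let $\xi_v$ be the value of $y_v$ for the player of type $1$, and let $\eta_w$ be the value of $1-y_w$ for the player of type $3$. The difference $y_v-y_w$ equals $0$, $\xi_v$, $1$ and $\eta_w$ for the types $0,1,2,3$, respectively. Its sum over all players is thus $r+\xi_v+\eta_w$.

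If $B_{vw}>0$, we add a resource with usage $y_v-y_w$ and delay $\gamma B_{vw}t$. Raising $\xi_v$ from $0$ to $1$ costs the player of type $1$ an amount $\gamma B_{vw}(r+1+\eta_w)$ on this resource.

If $B_{vw}<0$, we add a resource with usage $q+y_v-y_w$ and delay $|B_{vw}|\,d$. Its load is $t_0-1+\xi_v+\eta_w$, and raising $\xi_v$ costs
\[
|B_{vw}|\,c(q+1,t_0+\eta_w)=|B_{vw}|\,\mu(t_0+\eta_w)=|B_{vw}|\,\mu(t_0)+\gamma B_{vw}\eta_w .
\]

In both cases the amount has the form $\kappa_{vw}+\gamma B_{vw}\eta_w$ for a constant $\kappa_{vw}$. By the same computation, raising $\eta_w$ costs the player of type $3$ an amount $\kappa_{vw}+\gamma B_{vw}\xi_v$. Put $\kappa_{vw}=0$ if $B_{vw}=0$. We give the basic resource $y_v$ the constant delay $\gamma a_v-\sum_w\kappa_{vw}$, and the basic resource $y_w$ the constant delay $\sum_v\kappa_{vw}-\gamma a'_w$.

Now, when either of the two players moves within her type, her cost changes exactly as $\gamma F(\xi,\eta)$ does. The types $0$ and $2$ consist of one strategy each. Therefore a global minimum of $F$ yields an equilibrium, and every equilibrium yields a point at which no flip decreases $F$.
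\end{proof}

Theorems~\ref{t:alg} and~\ref{t:hard} together give a complete classification.

\begin{corollary}
Fix $N$ and $u$. Let $\mathcal D$ be a class of delay functions that is closed under positive multiples and contains the nondecreasing affine functions. Suppose that not all problems in PLS are solvable in polynomial time. Then a pure Nash equilibrium of symmetric TU congestion games with delays in $\mathcal D$ can be found in polynomial time if and only if every function in $\mathcal D$ is $N$-convex.
\end{corollary}

For $u=1$ and $N=2$, this shows that monotonicity cannot be removed from the main theorem of~\cite{DFM17}, although an equilibrium then still exists.

\section{Polymatroid and box-TDI congestion games}

Proposition~\ref{p:key} applies whenever a minimizer of $\Psi$ can be balanced. We say that a set $X\subseteq\Z^n$ has the \emph{averaging property} if, for all $x,y\in X$ with $\|x-y\|_\infty\ge2$, there are $x',y'\in X$ with
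\[
x'+y'=x+y\qquad\text{and}\qquad\|x'\|_2^2+\|y'\|_2^2<\|x\|_2^2+\|y\|_2^2 .
\]

\begin{theorem}\label{t:avg}
A symmetric congestion game with nondecreasing delays has a pure Nash equilibrium if its strategy set has the averaging property. This includes the sets of integer points and of integer bases of an integer polymatroid.
\end{theorem}

\begin{proof}
Among the states whose load vector minimizes $\Psi$, choose one that minimizes $\sum_i\|x^i\|_2^2$. The averaging property implies that it is balanced, so Proposition~\ref{p:key} applies.

The two polymatroid sets satisfy the following exchange axiom~\cite{Mur03}, where $e_j$ is the $j$-th unit vector. If $x,y\in X$ and $x_j>y_j$, then $x-h$ and $y+h$ are in $X$, either for $h=e_j$, or for $h=e_j-e_k$ with some $k$ such that $x_k<y_k$. If $x_j\ge y_j+2$, this exchange decreases the sum of squares in coordinate $j$ and does not increase it in coordinate $k$.
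\end{proof}

For symmetric polymatroid games, this removes the convexity assumption from the existence theorem of~\cite{HKP18}.

The first phase of the algorithm also extends beyond TU systems. We use the fact that an integral polytope $P$ is box-TDI if and only if, for every positive integer $k$, all intersections of $kP$ with integral boxes have integral vertices~\cite{CGR21}. By a \emph{unit cube} we mean an integer translate of $[0,1]^n$.

\begin{proposition}\label{p:box}
Let $P\subseteq[0,u]^n$ be an integral box-TDI polytope given by a separation oracle. Suppose that, for every unit cube $C$, each integer point of $N(P\cap C)$ is a sum of $N$ integer points of $P\cap C$. Consider the symmetric game on $P\cap\Z^n$ with $N$-convex delays, given by tables. One can compute in oracle-polynomial time a unit cube $C$ and an integer point $z\in N(P\cap C)$ such that every such decomposition of $z$ is a pure Nash equilibrium.
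\end{proposition}

\begin{proof}
Interpolate each term of $\Psi$ linearly between consecutive integers. This gives a separable convex function with $nT$ pieces in total, which we minimize over $NP$ by the ellipsoid method~\cite{GLS88}. The function is affine on a unit cube $C'$ that contains the optimum. Hence an optimal vertex $z$ of $NP\cap C'$ is an integral minimizer over $NP$. Let $C$ be a unit cube that contains $z/N$. Every decomposition of $z$ inside $P\cap C$ is a balanced state, and Proposition~\ref{p:key} applies.
\end{proof}

The case $u=1$ corresponds to the symmetric games of Kleer and Sch\"afer~\cite{KS21}. In general, the only remaining task is one decomposition in a translate of a $0/1$ polytope. We do not know whether the hypotheses of Proposition~\ref{p:box} alone allow this step to be done in polynomial time.

\section{Combinatorial TU congestion games}

Theorems~\ref{t:exist} and~\ref{t:alg} apply to the integer versions of the combinatorial games in~\cite{DFM17}, such as games on the $b$-matchings or $b$-edge covers of a bipartite graph, because the constraint matrices are unchanged.

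They also apply to \emph{single-commodity network games}. Here the resources are the arcs of a digraph with one origin and one destination. Player $i$ has a demand $q_i\le u$, and selects an integer flow of value $q_i$ with at most $u$ units on each arc. Equal demands give a symmetric TU game. If the delays are nonnegative and nondecreasing, then all $\mu_j$ are nonnegative. Directed cycles can then be cancelled from the aggregated flow without increasing $\Psi$, so that in the equilibrium each player routes her demand along $q_i$ paths.

\subsection{The asymmetric case}\label{s:asym}

A small difference between the demands can be tolerated.

\begin{theorem}\label{t:demands}
A single-commodity network game with nondecreasing delays has a pure Nash equilibrium if any two demands differ by at most one. If the delays are $N$-convex, one can be found within the bounds of Theorem~\ref{t:alg}.
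\end{theorem}

\begin{proof}
Let all demands lie in $\{q,q+1\}$. Add an arc $0$ with zero delay from the destination to the origin, so that the flow of player $i$ becomes a circulation with $x^i_0=q_i$. Let $P$ be the polytope of circulations with entries in $[0,u]$ and $q\le x_0\le q+1$. The load vector of every state lies in
\[
R=\Big\{z\in NP: z_0=\sum_i q_i\Big\},
\]
which is described by a TU system. Let $z$ minimize $\Psi$ over the integer points of $R$. For $N$-convex delays we find it by Proposition~\ref{p:min}.

Proposition~\ref{p:dec} splits $z$ into $N$ balanced integer points of $P$. Their values on arc $0$ lie in $\{q,q+1\}$ and sum to $\sum_iq_i$. So these points can be assigned to the players according to their demands, and the resulting state is an equilibrium by Proposition~\ref{p:key}.
\end{proof}

We conclude with the limits of the existence results. For earlier games without an equilibrium, see~\cite{Ros73b,Tra11}.

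\begin{proposition}\label{p:examples}
Each of the following classes contains a two-player game without a pure Nash equilibrium:
\begin{enumerate}
\item[(i)] games on two parallel arcs with demands $1$ and $3$ and nondecreasing weakly convex delays;
\item[(ii)] symmetric games with nondecreasing weakly convex delays, on an integral polytope whose matrix has all subdeterminants at most $2$ in absolute value;
\item[(iii)] symmetric games on two parallel arcs with arbitrary delays.
\end{enumerate}
Moreover, improving moves can cycle in a symmetric TU congestion game with nondecreasing weakly convex delays, so these games need not have a potential function.
\end{proposition}

\begin{proof}
(i) On both arcs let $d(1)=0$ and $d(t)=t+1$ for $t\ge2$. The sequence $t\,d(t)=0,6,12,20,\dots$ is convex. By symmetry, assume that the player with demand $1$ uses the first arc. If the other player places $0,1,2$ or $3$ units there, she pays $12,9,8$ or $15$, respectively, so she places two. The first player then pays $4$, and would pay $3$ on the second arc.

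(ii) Take the polytope of nonnegative vectors with $x_1+x_2-2x_3=1$ and $x_3+x_4=1$, and let $u=3$. Resources $1$ and $2$ have the delay from (i), and resources $3$ and $4$ have delay $K(t-1)$ for a large $K$. In an equilibrium exactly one player has $x_3=1$. The first two coordinates would then form an equilibrium of the game in (i).

(iii) Let both demands be $2$, and let the delays at loads $1,\dots,4$ be $d_1=(0,1,0,1)$ and $d_2=(1,0,1,1)$. Suppose that the opponent places $k$ units on the first arc. The costs of placing $0,1,2$ units there are $(2,1,2)$ for $k=0$, $(2,1,0)$ for $k=1$, and $(0,1,2)$ for $k=2$. The unique best response is $k+1$ modulo $3$, so no two strategies are best responses to each other.

For the last claim, add to (i) a third arc with zero delay, and give both players demand $3$. If the first player keeps two units on the new arc, the improving moves of (i) remain available forever.
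\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{p:dec}]
Let $M$ be the TU matrix obtained by appending the identity matrix below $A$, and define
\[
Q(z,N)=\{x:\lfloor Mz/N\rfloor\le Mx\le\lceil Mz/N\rceil\}.
\]
This polytope contains $z/N$ and has integral vertices. It is contained in $P$, because $z/N\in P$ and the right-hand sides defining $P$ are integers. If $z/N$ is integral, we assign it to all players and stop.

Otherwise, compute a vertex $v$ of $Q(z,N)$. For each row $r$ such that $(Mz)_r/N$ is not an integer, write $(Mz)_r=Np_r+\rho_r$ with integers $p_r$ and $0<\rho_r<N$. Set $k_r=\rho_r$ if $(Mv)_r=p_r+1$, and $k_r=N-\rho_r$ if $(Mv)_r=p_r$. Let $k$ be the least $k_r$, so that $1\le k<N$. We assign $v$ to $k$ players, and continue with $z'=z-kv$ and $N'=N-k$.

For each row $r$ as above,
\[
\frac{(Mz')_r}{N'}=\begin{cases}p_r+(\rho_r-k)/N'&\text{if }(Mv)_r=p_r+1,\\ p_r+\rho_r/N'&\text{if }(Mv)_r=p_r,\end{cases}
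\]
and this number lies in $[p_r,p_r+1]$. For the other rows, $(Mz')_r/N'=(Mz)_r/N$. Hence $z'/N'\in Q(z',N')\subseteq Q(z,N)$.

For a row with $k_r=k$, the displayed number is the endpoint of $[p_r,p_r+1]$ different from $(Mv)_r$. So $Q(z',N')$ lies in a hyperplane that misses $v$, and its dimension is smaller than that of $Q(z,N)$. A polytope $Q(z,N)$ of dimension zero is the integer point $z/N$. Thus the procedure stops after at most $n$ vertex computations, and uses at most $n+1$ strategies. All of them lie in the initial polytope $Q(z,N)$, so the state is balanced.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:min}]
Set $\mu_j(t)=\mu_j(T)$ for $t>T$. For a power of two $\delta\ge 1$, define
\[
\mu^\delta_j(t)=\mu_j(\delta\lceil t/\delta\rceil),\qquad\Psi^\delta(z)=\sum_{j=1}^n\sum_{t=1}^{z_j}\mu_j^\delta(t).
\]
Then $\Psi^1=\Psi$ and $\mu_j(t)\le\mu^\delta_j(t)\le\mu_j(t+\delta-1)$. All minimizers below are taken over $R\cap\Z^n$.

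We claim that, for every minimizer $z$ of $\Psi^{2\delta}$, there is a minimizer $z'$ of $\Psi^\delta$ with $\|z'-z\|_\infty\le2n\delta$. Choose a minimizer $z'$ of $\Psi^\delta$ with $\|z'-z\|_1$ as small as possible, and suppose that $\|z'-z\|_\infty>2n\delta$.

Let $M$ consist of $A$ and the identity matrix. Consider the cone of all $h$ such that $(Mh)_r\ge0$ whenever $(M(z'-z))_r\ge0$, and $(Mh)_r\le0$ whenever $(M(z'-z))_r\le0$. This cone is pointed. Each extreme ray lies in the kernel of $n-1$ linearly independent rows of $M$, so by Cramer's rule it is spanned by a vector in $\{0,\pm1\}^n$. By Carath\'eodory's theorem, $z'-z$ is a nonnegative combination of at most $n$ such vectors. One of them, say $g$, has a coefficient larger than $2\delta$.

All terms of the combination have compatible signs in every row of $M$. Hence each entry of $M(z+g)$ and of $M(z'-g)$ lies between the corresponding entries of $Mz$ and $Mz'$, and so $z+g$ and $z'-g$ are in $R\cap\Z^n$. Furthermore, if $g_j=1$, then $z'_j\ge z_j+2\delta$ and
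\[
\mu_j^\delta(z'_j)\ge\mu_j(z_j+2\delta)\ge\mu_j^{2\delta}(z_j+1).
\]
If $g_j=-1$, then $z'_j\le z_j-2\delta$ and
\[
\mu_j^\delta(z'_j+1)\le\mu_j(z'_j+\delta)\le\mu_j^{2\delta}(z_j).
\]
It follows that
\[
\Psi^\delta(z')-\Psi^\delta(z'-g)\ \ge\ \Psi^{2\delta}(z+g)-\Psi^{2\delta}(z)\ \ge\ 0 .
\]
So $z'-g$ is a minimizer of $\Psi^\delta$ that is closer to $z$. This contradiction proves the claim.

The algorithm starts with the least power of two $\delta\ge T$. Then $\Psi^\delta$ is linear on $R\cap\Z^n$, and one linear program minimizes it. We then halve $\delta$ until $\delta=1$. In each round, the claim allows us to restrict coordinate $j$ to the interval $[z_j-2n\delta,z_j+2n\delta]\cap[0,T]$, where $z$ is the previous minimizer. The multiples of $\delta$ cut this interval into at most $4n+1$ pieces. The $j$-th term of $\Psi^\delta$ is affine on each piece, and the slopes are nondecreasing from piece to piece.

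We write coordinate $j$ as the left endpoint of its interval plus one variable per piece. Each variable ranges from zero to the length of its piece, and its objective coefficient is the slope. The resulting linear program has integral bounds and right-hand side, and its matrix consists of repeated columns of $A$. An optimal vertex is therefore integral. Since the slopes are nondecreasing, it is optimal to fill the pieces from left to right, so the vertex yields a minimizer of $\Psi^\delta$. Each round needs $O(n^2)$ values of the $\mu_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:bilinear}]
We reduce from local max-cut. We use a circuit with small, geometrically decreasing weights to steer the search, a device familiar from~\cite{SY91,ET11}.

Let $(V_0,E)$ be a graph with positive integer weights $\omega_e$, and orient its edges arbitrarily. For $y\in\{0,1\}^{V_0}$ and $h\in\{0,1\}^E$ define
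\[
\cut(y)=\sum_{e=(v,v')}\omega_e|y_v-y_{v'}|,\qquad G(y,h)=\sum_{e=(v,v')}\omega_e(1-2h_e)(y_v-y_{v'}).
\]
Let $y^+$ arise from $y$ by the first flip, in a fixed order, that increases the cut, and let $y^+=y$ if there is none. For $e=(v,v')$, set $H_e(y)=1$ if $(y_v-y_{v'})+(y^+_v-y^+_{v'})>0$, and $H_e(y)=0$ otherwise. Since $y$ and $y^+$ differ in at most one node, the two differences never have opposite signs. Thus $h_e=H_e(y)$ minimizes the term of $e$ in both $G(y,h)$ and $G(y^+,h)$, and
\begin{equation}\label{e:tight}
G(y,H(y))=-\cut(y),\qquad G(y^+,H(y))=-\cut(y^+).
\end{equation}

The map $H$ is computed by a circuit of NAND gates and identity gates that can be constructed in polynomial time. By inserting identity gates, we arrange the circuit in layers. The inputs $y$ form layer $0$, each gate reads only from the previous layer, and the outputs are distinct gates in the last layer, which is odd. Introduce binary variables $g_1,\dots,g_L$ for the gates, ordered by layer, and identify the output variables with the $h_e$.

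Define the penalty $\pi_k=g_k(2p+2p'-3)$ for a NAND gate with input variables $p,p'$, and $\pi_k=g_k(1-2p)$ for an identity gate with input variable $p$. For fixed inputs, the correct value of $g_k$ has a penalty smaller by at least $1$ than the wrong value. Flipping any one variable changes a penalty by at most $4$. Let
\[
F=5^L\,G(y,h)+\sum_{k=1}^L5^{L-k}\pi_k .
\]
Every quadratic term involves one variable from an even layer and one from an odd layer. So $F$ has the required form, with $\xi$ collecting the even layers and $\eta$ the odd ones. Note that $4\sum_{l>k}5^{L-l}<5^{L-k}$ for $0\le k\le L$.

Consider a point at which no flip decreases $F$. Suppose that some gate variable differs from the value that the circuit computes on input $y$, and let $g_k$ be the first one. Flipping $g_k$ decreases $\pi_k$ by at least $1$ and leaves the earlier penalties unchanged. It does not increase $G$, because $G$ depends on $g_k$ only if $g_k$ is some $h_e$, and then the new value is $H_e(y)$. The later penalties contribute a change smaller than $5^{L-k}$. So $F$ decreases, a contradiction. Hence $h=H(y)$.

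If $y^+\ne y$, then by \eqref{e:tight} the flip from $y$ to $y^+$ decreases $G$ by at least $1$, while the penalties contribute a change smaller than $5^L$. Again $F$ decreases. Therefore $y^+=y$, and $y$ is a locally maximum cut.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ARV08} H.~Ackermann, H.~R\"oglin, and B.~V\"ocking. On the impact of combinatorial structure on congestion games. \emph{J. ACM}, 55(6), 2008.

\bibitem{BT78} S.~Baum and L.~E. Trotter, Jr. Integer rounding and polyhedral decomposition for totally unimodular systems. In \emph{Optimization and Operations Research}, Springer, 1978.

\bibitem{CGR21} P.~Chervet, R.~Grappe, and L.-H. Robert. Principally box-integer polyhedra and equimodular matrices. arXiv:1804.08977, 2018.

\bibitem{CCS09} R.~Cominetti, J.~R. Correa, and N.~E. Stier-Moses. The impact of oligopolistic competition in networks. \emph{Oper. Res.}, 57(6), 2009.

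\bibitem{DFM17} A.~Del Pia, M.~Ferris, and C.~Michini. Totally unimodular congestion games. In \emph{Proc. SODA}, 2017. arXiv:1511.02784.

\bibitem{deW71} D.~de Werra. Equitable colorations of graphs. \emph{Rev. Fran\c{c}aise Informat. Recherche Op\'erationnelle}, 5, 1971.

\bibitem{DS08} J.~Dunkel and A.~S. Schulz. On the complexity of pure-strategy Nash equilibria in congestion and local-effect games. \emph{Math. Oper. Res.}, 33(4), 2008.

\bibitem{ET11} R.~Els\"asser and T.~Tscheuschner. Settling the complexity of local max-cut (almost) completely. In \emph{Proc. ICALP}, 2011. arXiv:1004.5329.

\bibitem{FPT04} A.~Fabrikant, C.~Papadimitriou, and K.~Talwar. The complexity of pure Nash equilibria. In \emph{Proc. STOC}, 2004.

\bibitem{GR12} D.~Gijswijt and G.~Regts. Polyhedra with the integer Carath\'eodory property. \emph{J. Combin. Theory Ser. B}, 102(1), 2012.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

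\bibitem{Har26} T.~Harks. Uniqueness, proximity, and scaling in atomic splittable polymatroid congestion games. arXiv:2611.25757, 2026.

\bibitem{HKP18} T.~Harks, M.~Klimm, and B.~Peis. Sensitivity analysis for convex separable optimization over integral polymatroids. \emph{SIAM J. Optim.}, 28(3), 2018.

\bibitem{HS90} D.~S. Hochbaum and J.~G. Shanthikumar. Convex separable optimization is not much harder than linear optimization. \emph{J. ACM}, 37(4), 1990.

\bibitem{IW15} T.~Iimura and T.~Watanabe. Pure strategy equilibria in finite symmetric concave games and an application to symmetric discrete Cournot games. Research Paper 152, Tokyo Metropolitan University, 2015.

\bibitem{JPY88} D.~S. Johnson, C.~H. Papadimitriou, and M.~Yannakakis. How easy is local search? \emph{J. Comput. System Sci.}, 37(1), 1988.

\bibitem{KS21} P.~Kleer and G.~Sch\"afer. Computation and efficiency of potential function minimizers of combinatorial congestion games. \emph{Math. Program.}, 190:523--560, 2021.

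\bibitem{Mey06} C.~Meyers. \emph{Network Flow Problems and Congestion Games: Complexity and Approximation Results}. PhD thesis, MIT, 2006.

\bibitem{Mur03} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Ros73} R.~W. Rosenthal. A class of games possessing pure-strategy Nash equilibria. \emph{Internat. J. Game Theory}, 2, 1973.

\bibitem{Ros73b} R.~W. Rosenthal. The network equilibrium problem in integers. \emph{Networks}, 3, 1973.

\bibitem{SY91} A.~A. Sch\"affer and M.~Yannakakis. Simple local search problems that are hard to solve. \emph{SIAM J. Comput.}, 20(1), 1991.

\bibitem{Sch86} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Tar86} \'E.~Tardos. A strongly polynomial algorithm to solve combinatorial linear programs. \emph{Oper. Res.}, 34(2), 1986.

\bibitem{Tra11} L.~Tran-Thanh, M.~Polukarov, A.~Chapman, A.~Rogers, and N.~R. Jennings. On the existence of pure strategy Nash equilibria in integer-splittable weighted congestion games. In \emph{Proc. SAGT}, pages 236--253, 2011.

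\end{thebibliography}

\end{document}
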